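# Anisotropic diffusion forces stable Turing patterns to be stripes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we determine how much diffusion anisotropy is needed to align Turing patterns of the FitzHugh–Nagumo equation. Let $\delta$ measure the direction dependence of the ratio of the two diffusion coefficients, and let $\sigma$ be the distance from the Turing onset. We prove that if $\delta\ge K\sqrt\sigma$, then every stable steady state in a rectangle with no-flux walls is exactly constant along the direction of larger relative activator diffusion. The constant $K$ does not depend on the rectangle, and the result holds throughout the Turing range. If the inhibitor relaxes fast enough, almost every initial condition converges to such a stripe pattern. The square-root law is sharp up to the value of $K$. For the mean-field form of the Finsler geometry (FG) model, the theorem shows that the stripes are parallel to the field that aligns the internal degree of freedom (IDF).

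## I. INTRODUCTION

Turing patterns form when a slowly diffusing activator interacts with a rapidly diffusing inhibitor [1]. Isotropic diffusion gives them no preferred direction, whereas the stripes on many fish have one [2]. Simulations, linear analysis and asymptotic methods show that direction-dependent diffusion can orient stripes and protect them from breaking into spots [3–6].

Koibuchi, Kato, Diguet and Uchimoto [7] proposed an origin for this anisotropy. In their FG model, an IDF $\vec\tau$ records the direction in which a lattice vertex fluctuates, and an external field aligns it. Their simulations show patterns elongated along the field. Later work extended the simulations to other lattices and to mechanical stress [8]. These computations leave open whether the alignment is exact, whether it depends on the initial condition, and whether it survives in large domains.

The rigorous results on exact stripes that we know of concern minimizers of related energies. They include diffuse-interface models with a preferred lattice of directions [9], the anisotropic Ohta–Kawasaki energy [10], and Reggiani's recent theorems for the isotropic sharp-interface Ohta–Kawasaki and Yukawa energies [11]. They identify the lowest state, or show that a given stripe is locally minimal. They do not exclude other stable states, such as spots, zigzags or dislocations, at which a time evolution could stop.

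All stable states can be classified for scalar equations in convex domains, where Casten and Holland and Matano proved that they are constant [12]. The same holds for gradient and cooperative systems [13], and for those states of skew-gradient systems that are stable for all relaxation times [14]. Turing patterns lie outside these theorems, because they are stable and nonconstant.

The problem is therefore to prove such a theorem in one direction while a pattern persists in the other. We do this for the FitzHugh–Nagumo equation, and we find the order of the anisotropy that it requires. The idea of testing stability with a derivative of the solution comes from Refs. [12,13]. Here the inhibitor adds a boundary term of the wrong sign, and the main step is to control this term uniformly in the size of the domain.

## II. MODELS

### A. FitzHugh–Nagumo equation with direction-dependent diffusion

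We consider

$$
\begin{aligned}
\phi_t&=D_\phi^x\phi_{xx}+D_\phi^y\phi_{yy}+f(\phi)-\psi,\qquad f(\phi)=\phi-\phi^3,\\
\psi_t&=D_\psi^x\psi_{xx}+D_\psi^y\psi_{yy}+\gamma(\phi-\alpha\psi-\beta),
\end{aligned}\tag{1}
$$

where $\beta\in\mathbb R$ and all other constants are positive. The domain is $\Omega=I\times(0,L)$, with $I$ a bounded interval. We impose no-flux conditions on the *walls* $y=0,L$, and either no-flux or periodic conditions in $x$. By even reflection, every steady state extends to a smooth periodic solution on $\mathbb R^2$. We call a state a *stripe* if it does not depend on $y$.

Rescaling the two axes turns Eq. (1) into

$$
\phi_t=r_1\phi_{xx}+r_2\phi_{yy}+f(\phi)-\psi,\qquad
\psi_t=\gamma(\phi-\beta-T\psi),\tag{2}
$$

where $T=\alpha-\Delta$, $r_1=\gamma D_\phi^x/D_\psi^x$ and $r_2=\gamma D_\phi^y/D_\psi^y$. We set

$$
s=\sqrt{r_1},\qquad \delta=r_2-r_1,\qquad \sigma=1-2s+\alpha s^2 .
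$$

For the modified Laplacians of Ref. [7], with parameters $(a,b)$, the condition $\delta>0$ means $a<b$.

Eliminating $\psi$ from the steady problem linearized at $\phi=0$ gives the symbol

$$
\omega(k)=r_1k_1^2+r_2k_2^2+\frac1{\mathsf t}-1
=\frac{(1-s\mathsf t)^2}{\mathsf t}+\delta k_2^2-\sigma,\qquad \mathsf t=\alpha+|k|^2 .\tag{3}
$$

If $0<\alpha\le1$, there is exactly one constant state $(\bar\phi,\bar\psi)$, and it satisfies $(1-\alpha)\bar\phi+\alpha\bar\phi^3=\beta$. The *Turing range* is

$$
0<s<s_c=\frac1{1+\sqrt{1-\alpha}} .
$$

On this range $\sigma$ decreases from $1$ to $0$. The function $\omega(k_1,0)$ has minimum $-\sigma$, attained at $k_1^2=k_c^2=1/s-\alpha$. Thus $\sigma$ is the distance from onset when $\beta=0$.

### B. Diffusion coefficients in Finsler geometry modeling

The metric of Ref. [7] is $\mathrm{diag}(v_x^{-2},v_y^{-2})$. Its Finsler lengths are $v_\mu=|\tau_\mu|+v_0$ for $\phi$ and $v_\mu=\sqrt{1-\tau_\mu^2}+v_0$ for $\psi$, where $v_0>0$ and $|\vec\tau|=1$. Put

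$$
\Gamma=\frac{|\tau_y|+v_0}{|\tau_x|+v_0}.
$$

The coefficients of the $x$ and $y$ gradients in the diffusion energy are then $(\Gamma^{-1},\Gamma)$ for $\phi$ and $(\Gamma,\Gamma^{-1})$ for $\psi$.

By the *mean-field FG model* we mean Eq. (1) with these coefficients averaged over the unit circle, using the Boltzmann weight $\exp(B^2\tau_y^2)$ of a field $\vec B=(0,B)$. This closure is a modeling assumption. It gives

$$
r_1=\frac{\gamma D_\phi}{D_\psi}\,\varrho^{-1},\qquad
r_2=\frac{\gamma D_\phi}{D_\psi}\,\varrho,\qquad
\varrho=\frac{\langle\Gamma\rangle}{\langle\Gamma^{-1}\rangle}.\tag{4}
$$

Exchanging $\tau_x$ and $\tau_y$ inverts $\Gamma$, and the weight is larger on the side where $\Gamma>1$. Hence $\varrho>1$ for every $B\ne0$. Also $\varrho\to(1+1/v_0)^2$ as $|B|\to\infty$.

### C. Analytical technique

A steady state is *stable* if the linearization of Eq. (2) has no eigenvalue with positive real part. Zero eigenvalues are allowed. Unmarked norms are $L^2$ norms. For $h\in H^1(\Omega)$, define

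$$
Q(h)=\int_\Omega\left(r_1h_x^2+r_2h_y^2-f'(\phi)h^2+h\,T^{-1}h\right).
$$

The following relation between $Q$ and stability is standard for skew-gradient systems [14,15].

**Lemma 1.** *If $Q(h)<0$ for some $h$, the state is unstable. If $Q\ge0$ and $\gamma\alpha^2>1$, it is stable.*

*Proof.* A number $\mu$ with $\operatorname{Re}\mu>0$ is an eigenvalue exactly when

$$
\mu-r_1\partial_x^2-r_2\partial_y^2-f'(\phi)+(T+\mu/\gamma)^{-1}
$$

has a kernel. For real $\mu\ge0$ this operator is self-adjoint. Its lowest eigenvalue is continuous in $\mu$ and tends to $+\infty$. If it is negative at $\mu=0$, it vanishes at some $\mu>0$.

Conversely, pairing a kernel element $h$ with its complex conjugate and dividing by $\mu$ gives

$$
Q(h)/\mu+\|h\|^2-\langle h,T^{-1}(\gamma T+\mu)^{-1}h\rangle=0 .
$$

If $Q\ge0$, the real part of the left side is at least $(1-1/(\gamma\alpha^2))\|h\|^2>0$, a contradiction. ∎

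For a steady state, put $w=\phi_y$, $z=\psi_y$, $n=z-sw$ and $J=1-sT$. Differentiation gives $Tz=w$ and $-r_1w_{xx}-r_2w_{yy}-f'(\phi)w+z=0$. Equivalently,

$$
Jn-\delta w_{yy}+Vw=0,\qquad Tn=Jw,\tag{5}
$$

where $V=2s-\alpha s^2-f'(\phi)$. For the cubic $f$, we have $V=3\phi^2-\sigma$. The functions $w$, $z$ and $n$ are odd about each wall. Multiplying the two equations by $w$ and $n$ gives

$$
\int_\Omega\left(\delta w_y^2+\alpha n^2+|\nabla n|^2+Vw^2\right)=0 .\tag{6}
$$

The argument has three steps.

1. We show that a $y$-dependent steady state with small enough $V$ has a direction with $Q<0$, obtained by modifying $\phi_y$ near the walls.
2. We bound the amplitude of all steady states, so that step 1 applies to them.
3. We show that almost every solution converges to a stable steady state.

## III. RESULTS

Call a set of initial data in $H^1(\Omega)^2$ *negligible* if it is meagre and is null for every nondegenerate Gaussian measure on this space.

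**Theorem 1.** *Let $0<\alpha\le1$. There are constants $K,K'>0$, depending only on $\alpha$, such that the following hold for every $s$ in the Turing range.*

*(a) If $\delta\ge K\sqrt\sigma$, then for all $\beta$, $\gamma$ and $\Omega$, every stable steady state is a stripe.*

*(b) If in addition $\gamma\alpha^2>1$, every solution converges to a steady state, and the limit is a stripe except for a negligible set of initial data. If also $3\bar\phi^2<\sigma$ and $I$ is long enough, the limit is nonconstant except for a negligible set.*

*(c) If $\delta\le K'\sqrt\sigma$, $\beta=0$ and $\gamma\alpha^2>1$, there is a rectangle with a stable steady state that is not a stripe. In this rectangle, a nonempty open set of initial data converges to states that are not stripes.*

For strong anisotropy no restriction on $\alpha$ or $s$ is needed.

**Theorem 2.** *For all $\alpha,\beta_0>0$ there is $K_0$ such that the conclusions of Theorem 1(a) and of the first sentence of Theorem 1(b) hold whenever $|\beta|\le\beta_0$ and $r_2\ge K_0(1+r_1)$. The second conclusion again assumes $\gamma\alpha^2>1$.*

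**Corollary.** *Consider the mean-field FG model with $0<\alpha\le1$. Theorem 1(a),(b) apply, and the stripes are parallel to $\vec B$, in each of the following cases:*

- *$B\neq0$ is arbitrary, and $s<s_c$ is close enough to $s_c$.*
- *$D_\phi$ and $D_\psi$ are arbitrary, possibly equal, $v_0$ is small enough, and $|B|$ is large enough.*

*Proof.* By Eq. (4), $\delta=s^2(\varrho^2-1)$. This stays bounded away from zero as $s\to s_c$, while $\sigma\to0$. In the second case $\varrho$ is as large as we wish, so that $s<s_c$ and $\delta\ge K\ge K\sqrt\sigma$. ∎

Both theorems rest on a criterion that holds for any smooth reaction term.

**Theorem 3.** *There is an absolute constant $\eta>0$ with the following property. Let $f$ be smooth, let $\alpha,r_1,\delta>0$, and let $(\phi,\psi)$ be a steady state of Eq. (2). Put*

$$
\Theta=\max(-V)_++\max|f''(\phi)|\;\operatorname{osc}\phi,\qquad \operatorname{osc}\phi=\max\phi-\min\phi .
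$$

*If $\Theta\le\eta^4\alpha\delta^2/r_2$, then the state is either a stripe or unstable.*

### A. Instability of patterns that vary along the alignment direction

We prove Theorem 3. In this subsection $C$ and the constants in $O(\eta)$ are absolute, and $\eta$ is small. If $w\equiv0$, then $z\equiv0$ and the state is a stripe. We therefore assume $w\not\equiv0$.

Define $\lambda>0$ by $\lambda^2=\eta^2\alpha\delta/r_2$. Since $r_2=s^2+\delta$,

$$
\lambda^2\le\eta^2\alpha,\qquad s\lambda\le\eta\sqrt{\alpha\delta},\qquad \Theta\le\eta^2\delta\lambda^2 .\tag{7}
$$

Equation (6) and the Poincaré inequality in $y$ give $\delta\pi^2/L^2\le\Theta$. Hence $\lambda L\ge\pi/\eta$.

We extend the solution periodically to $I\times(0,\infty)$. Until the test function is introduced, integrals and norms are over this half-strip. Set

$$
\tilde w=e^{-\lambda y}w,\quad \tilde n=e^{-\lambda y}n,\quad u=\tilde w_y,\quad m=\tilde n_y,\quad N=\|u\|.
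$$

Both $\tilde w$ and $\tilde n$ vanish at $y=0$, and $N>0$.

**A nonlinear Hardy inequality.** The next estimate involves only integration in $y$. This is why our constants do not depend on $I$.

Since $|w|\tilde w^2=e^{\lambda y}|\tilde w|^3$, integration by parts gives

$$
\lambda\int|w|\tilde w^2=-3\int e^{\lambda y}|\tilde w|\tilde w\,u\le3\|w\tilde w\|N .
$$

Let $\phi_0$ be the midpoint of the range of $\phi$. Since $w^2\tilde w^2=\phi_y\,e^{\lambda y}\tilde w^3$, a second integration by parts gives

$$
\|w\tilde w\|^2=-\int(\phi-\phi_0)\left(3w\tilde wu+\lambda w\tilde w^2\right)\le3\operatorname{osc}\phi\;\|w\tilde w\|N .
$$

The boundary terms vanish because $w$ is bounded and is zero at $y=0$. As $V_y=-f''(\phi)w$, we obtain

$$
\|V_y\tilde w\|\le3\Theta N,\qquad \lambda\int|V_y|\tilde w^2\le9\Theta N^2 .\tag{8}
$$

**Two identities.** Exponentially weighted identities of the following kind are familiar from unique continuation [16]. Put

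$$
p=u_y+2\lambda u,\quad q=m_y+2\lambda m,\quad X=\alpha-\lambda^2-\partial_x^2,\quad J_1=1-sX .
$$

Equation (5) becomes

$$
J_1\tilde n+sq-\delta p+(V-\delta\lambda^2)\tilde w=0,\tag{9}
$$

$$
X\tilde n-q-J_1\tilde w-sp=0 .\tag{10}
$$

Define

$$
\mathcal K(u,m)=\delta u^2-2sum-m^2,\qquad
H(y)=\int_I\mathcal K(w_y,n_y)\,dx=\int_I(r_2w_y^2-z_y^2)\,dx .
$$

Multiply Eq. (9) by $u$ and Eq. (10) by $-m$, add, and integrate. The terms containing $J_1$, $X$ and $\delta\lambda^2$ are total $y$-derivatives and contribute nothing. Moreover,

$$
s(qu+pm)-\delta pu+qm=-\tfrac12\partial_y\mathcal K(u,m)-2\lambda\mathcal K(u,m).
$$

Since $(u,m)=(w_y,n_y)$ at $y=0$, we find

$$
H(0)=4\lambda\int\mathcal K(u,m)+\int V_y\tilde w^2 .\tag{11}
$$

Next multiply Eq. (9) by $-p$ and Eq. (10) by $4\lambda m-q=2\lambda m-m_y$, add, and integrate. After integration by parts, the $J_1$ terms sum to $-2\lambda\int(uJ_1\tilde n+mJ_1\tilde w)=0$. The terms $spq$ cancel. The remaining terms are evaluated by

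$$
\int(2\lambda m-m_y)(X\tilde n-q)=(\alpha-5\lambda^2)\|m\|^2+\|\nabla m\|^2,
$$

$$
-\int(V-\delta\lambda^2)\tilde wp=\int(V-\delta\lambda^2)u^2+\int V_y\tilde w(u+\lambda\tilde w).
$$

The result is

$$
\begin{aligned}
\delta\|p\|^2&+(\alpha-5\lambda^2)\|m\|^2+\|\nabla m\|^2-4\lambda s\int pm\\
&=\delta\lambda^2N^2-\int Vu^2-\int V_y\tilde w(u+\lambda\tilde w).
\end{aligned}\tag{12}
$$

By Eqs. (7) and (8), the right side is at most $(1+12\eta^2)\delta\lambda^2N^2$. Also $4\lambda s|\int pm|\le2\eta(\delta\|p\|^2+\alpha\|m\|^2)$. Therefore

$$
\delta\|p\|^2+\alpha\|m\|^2+\|m_y\|^2\le(1+O(\eta))\,\delta\lambda^2N^2 .
$$

Using $u_y=p-2\lambda u$ and the definition of $\lambda$, we conclude that

$$
\|u_y\|\le(3+O(\eta))\lambda N,\qquad
\sqrt{r_2}\,\|m\|\le2\eta\delta N,\qquad
\|m_y\|\le2\lambda\sqrt\delta\,N .\tag{13}
$$

The middle bound gives $\int\mathcal K(u,m)=(1+O(\eta))\delta N^2$. Equations (8) and (11) then yield

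$$
H(0)=(4+O(\eta))\,\lambda\delta N^2 .\tag{14}
$$

Thus the activator contribution to $H$ dominates the inhibitor contribution at the wall.

**The test function.** We return to $\Omega$. Let $\ell=1/(10\lambda)$, so that $2\ell<L$, and put

$$
\chi(y)=\frac{(\ell-y)_+^2-(\ell-L+y)_+^2}{2\ell},\qquad h=w+\chi w_y,\qquad g=z+\chi z_y .
$$

At both walls $\chi'=-1$ and $z_{yy}=0$. Hence $g\in H^2(\Omega)$ satisfies the no-flux condition, and

$$
R:=h-Tg=2\chi'z_{yy}+\chi''z_y .
$$

Let $\mathcal B$ be the symmetric bilinear form whose value on the diagonal is

$$
\int_\Omega\left(r_1h_x^2+r_2h_y^2-f'(\phi)h^2+2hg-\alpha g^2-|\nabla g|^2\right).
$$

Completing the square gives $Q(h)=\mathcal B((h,g),(h,g))+\langle R,T^{-1}R\rangle$.

Write $U=(w,z)$. The equations for $U$ and $U_y$, together with $U=U_{yy}=0$ on the walls, give

$$
\mathcal B(U,U)=0,\qquad \mathcal B(U,\chi U_y)=\big[\chi H\big]_0^L,\qquad
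\mathcal B(U_y,\chi^2U_y)=-\int_\Omega\chi^2V_yww_y .
$$

The product rule gives $\mathcal B(\chi U_y,\chi U_y)=\mathcal B(U_y,\chi^2U_y)+\int_0^L\chi'^2H\,dy$. Since $T\ge\alpha$,

$$
Q(h)\le-\ell\big(H(0)+H(L)\big)+\int_0^L\chi'^2H\,dy-\int_\Omega\chi^2V_yww_y+\frac{\|R\|^2}{\alpha}.\tag{15}
$$

The right side is a sum of two contributions, one from each wall. We estimate the one from $0<y<\ell$.

By Eq. (13), for every $y$,

$$
\int_Iu^2\,dx\le2N\|u_y\|\le(6+O(\eta))\lambda N^2 .
$$

We have $w_y=e^{\lambda y}(u+\lambda\tilde w)$ and $\tilde w=\int_0^yu$. For $y\le\ell$ it follows that

$$
\int_Iw_y^2\,dx\le e^{1/5}(1.1)^2(6+O(\eta))\lambda N^2\le9\lambda N^2 .\tag{16}
$$

Let $\|\cdot\|_\ell$ be the norm on $I\times(0,\ell)$. We have $\|\tilde w\|_\ell\le\ell N$ and $\|\tilde n\|_\ell\le\ell\|m\|$. With Eq. (13), these give

$$
\|w_y\|_\ell\le CN,\qquad \|n_y\|_\ell\le C\|m\|,\qquad
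\lambda\|z_y\|_\ell+\|z_{yy}\|_\ell\le C\lambda\sqrt{r_2}\,N .
$$

The four terms of Eq. (15) at this wall are now bounded as follows:

- By Eq. (14), $-\ell H(0)=-(\tfrac4{10}+O(\eta))\delta N^2$.
- Since $\int_0^\ell\chi'^2=\ell/3$, Eq. (16) gives $\int_0^\ell\chi'^2H\le3\lambda\ell\delta N^2+2s\|w_y\|_\ell\|n_y\|_\ell\le(\tfrac3{10}+O(\eta))\delta N^2$.
- By Eq. (8), the term with $V_y$ is at most $C\ell^2\Theta N^2\le C\eta^2\delta N^2$.
- Finally, $\|R\|_\ell^2/\alpha\le C\lambda^2r_2N^2/\alpha=C\eta^2\delta N^2$.

Their sum is at most $(-\tfrac1{10}+O(\eta))\delta N^2<0$. The reflection $y\mapsto L-y$ gives the same conclusion at the other wall. Hence $Q(h)<0$, and Lemma 1 proves Theorem 3. ∎

### B. Amplitude of the steady states

For the cubic $f$, put $M=\max|\phi|$. Then

$$
\Theta\le\sigma_++12M^2 .\tag{17}
$$

The maximum principle gives $|\psi|\le(M+|\beta|)/\alpha$, and then $M^3\le M+(M+|\beta|)/\alpha$. So $M$ is bounded in terms of $\alpha$ and $\beta_0$. Also $\sigma\le1+\alpha r_1$, and $r_2\ge2r_1$ implies $\delta^2/r_2\ge r_2/4$. Theorem 3 therefore applies when $r_2\ge K_0(1+r_1)$ with $K_0$ large. This proves the statement about stable states in Theorem 2.

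Weak anisotropy requires a better bound on $M$. Let $0<\alpha\le1$, let $s$ be in the Turing range, and put $\varphi=\phi-\bar\phi$. The pair $(\varphi,\psi-\bar\psi-s\varphi)$ solves Eq. (5) with $V$ replaced by $P-\sigma$, where

$$
P=3\bar\phi^2+3\bar\phi\varphi+\varphi^2\ge\max\left(\tfrac14\varphi^2,\tfrac34\bar\phi^2\right).
$$

Identity (6) also holds for this pair. If $\delta>0$, a nonconstant steady state can therefore exist only when

$$
\bar\phi^2\le\tfrac43\sigma,\qquad\text{and in particular}\quad|\beta|\le2 .\tag{18}
$$

**Lemma 2.** *Given $\alpha\in(0,1]$ and $\delta_0>0$, there are $c,C>0$ such that, in the Turing range, $\sqrt\sigma\le c\delta$ and $\delta\le\delta_0$ imply $\max|\phi|\le C\sqrt\sigma$ for every nonconstant steady state in every rectangle.*

*Proof.* Put $\varepsilon=\sqrt\sigma$. For small $c$ we have $\sigma\le1/2$, so $1/4\le s<1$ and $k_c\le2$. Moreover, $(1-\alpha s)^2-\sigma=(1-\alpha)s(2-\alpha s)\ge0$. Hence $k_c^2=(1-\alpha s)/s\ge\varepsilon$.

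We work on $\mathbb R^2$. Fix $(x_0,y_0)$ and set

$$
\rho=\operatorname{sech}\frac{c\varepsilon(x-x_0)}{k_c}\;\operatorname{sech}\frac{\varepsilon(y-y_0)}{\sqrt\delta},\qquad
\mathbf b=-\nabla\log\rho .
$$

Then $|b_1|\le c\varepsilon/k_c$ and $|b_2|\le\varepsilon/\sqrt\delta$, and both $|\mathbf b|^2$ and $|\nabla\mathbf b|$ are at most $Cc\varepsilon$. We have $\rho\Delta\rho^{-1}=\Delta+A+|\mathbf b|^2$, where $A=2\mathbf b\cdot\nabla+\operatorname{div}\mathbf b$ is antisymmetric.

*A weighted estimate.* Let $(w,n)$ be any smooth periodic solution of Eq. (5) with potential $P-\sigma$, where $P\ge0$. Put $F=\rho w$ and $G=\rho n$. Multiply the two equations by $\rho^2w$ and $\rho^2n$, and combine them to cancel the terms with $J$. This gives

$$
\langle G,TG\rangle-\||\mathbf b|G\|^2+\delta\|F_y\|^2-\delta\|b_2F\|^2+\int(P-\sigma)F^2=2s\langle G,AF\rangle .\tag{19}
$$

The second equation also reads

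$$
JF=(T-A-|\mathbf b|^2)G-s(A+|\mathbf b|^2)F .\tag{20}
$$

The symbol of $J$ is $s(k_c^2-|k|^2)$. The inequality $|k|\le k_c+\big||k|^2-k_c^2\big|/k_c$ gives

$$
\|F_x\|_{H^{-1}}\le k_c\|F\|+Ck_c^{-1}\|JF\|_{H^{-1}} .
$$

Multiplication by $b_1$ has norm at most $Cc\varepsilon/k_c$ on $H^{-1}$. Using $\varepsilon\le k_c^2$ and $\varepsilon/\sqrt\delta\le c\sqrt\delta$, we get

$$
\|AF\|_{H^{-1}}+\||\mathbf b|^2F\|\le C\left(\varepsilon\|F\|+c\sqrt\delta\|F_y\|+c\|JF\|_{H^{-1}}\right),\tag{21}
$$

with $C$ independent of $c$. For small $c$, Eqs. (20) and (21) imply

$$
\|JF\|_{H^{-1}}\le C\left(\|G\|_{H^1}+\varepsilon\|F\|+\sqrt\delta\|F_y\|\right).
$$

Insert this into Eq. (21) and then into Eq. (19). For small $c$, the terms containing $\|G\|_{H^1}$ and $\|F_y\|$ on the right can be absorbed by Young's inequality. We fix such a $c$ and obtain

$$
\|JF\|_{H^{-1}}^2+\delta\|F_y\|^2+\int PF^2\le C\varepsilon^2\|F\|^2 .\tag{22}
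$$

*Restriction to a line.* By Eq. (22), $\int\Pi|\hat F|^2dk\le C\varepsilon^2\|F\|^2$, where

$$
\Pi(k)=\frac{(|k|^2-k_c^2)^2}{1+|k|^2}+\delta k_2^2+\varepsilon^2 .
$$

For every $k_2$ we have $\int\Pi^{-1}dk_1\le C/(k_c\varepsilon)$. To see this, consider three regions.

- If $|k_1|\ge2k_c$, then $C\Pi\ge k_1^4/(1+k_1^2)$. This region contributes at most $C/k_c^3$.
- If $|k_1|<2k_c$ and $|k_2|>k_c/2$, then $\Pi\ge\delta k_c^2/4$. This region contributes at most $C/(k_c\delta)$.
- Otherwise $C\Pi\ge k_c^2(|k_1|-k_*)^2+\varepsilon^2$, with $k_*^2=k_c^2-k_2^2$. This region contributes at most $C/(k_c\varepsilon)$.

The Cauchy–Schwarz inequality in $k_1$ and Plancherel's theorem in $y$ now give

$$
\int F(x_0,y)^2dy\le C\frac{\varepsilon}{k_c}\|F\|^2 .\tag{23}
$$

*The pointwise bound.* Apply Eq. (22) to $F=\rho\varphi$. It gives $\int\rho^2\varphi^4\le C\varepsilon^2\|F\|^2$. Since $\|F\|^4\le\int\rho^2\int\rho^2\varphi^4$, we find

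$$
\|F\|^2\le C\varepsilon^2\int\rho^2\le Ck_c\sqrt\delta .
$$

The function $F_1=\rho\phi_y=F_y+b_2F$ satisfies $\|F_1\|^2\le C\varepsilon^2\delta^{-1}\|F\|^2$, again by Eq. (22). Estimate (23) applies to $F_1$ as well, with $P=3\phi^2$. On the line $x=x_0$ we therefore have

$$
\int F^2dy\le C\varepsilon\sqrt\delta,\qquad \int F_y^2\,dy\le C\varepsilon^3/\sqrt\delta .
$$

Hence $\varphi(x_0,y_0)^2\le2\left(\int F^2dy\int F_y^2\,dy\right)^{1/2}\le C\varepsilon^2$. Together with Eq. (18), this proves the lemma. ∎

*Proof of Theorem 1(a).* By Eq. (18) we may assume $|\beta|\le2$. Take $K_0$ from Theorem 2 with $\beta_0=2$, and put $\delta_0=2K_0$. If $\delta\ge\delta_0$, Theorem 2 applies because $r_1<1$. If $\delta<\delta_0$ and $K\ge1/c$, Lemma 2 and Eq. (17) give $\Theta\le C\delta^2/K^2$ for every nonconstant steady state. Since $r_2\le1+\delta_0$, Theorem 3 applies once $K$ is large. ∎

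### C. Convergence from almost every initial condition

Let $\gamma\alpha^2>1$. We show, for any $r_1,r_2>0$, that every solution converges and that the limit is stable outside a negligible set of data. The tools in this subsection are standard.

Equation (2) generates a smooth local semiflow on $H^1(\Omega)^2$ [17]. As in work on the gradient-like structure of this system [15], define

$$
E(\phi)=\frac12\int_\Omega\left(r_1\phi_x^2+r_2\phi_y^2-\phi^2+\tfrac12\phi^4+(\phi-\beta)T^{-1}(\phi-\beta)\right),
$$

$$
e=\psi-T^{-1}(\phi-\beta),\qquad \mathcal F=E(\phi)+\tfrac12\langle e,Te\rangle .
$$

Then $\phi_t=-E'(\phi)-e$ and $\psi_t=-\gamma Te$. Since $\|e\|\le\|Te\|/\alpha$,

$$
\frac{d\mathcal F}{dt}=-\|\phi_t\|^2-2\langle e,\phi_t\rangle-\gamma\|Te\|^2\le-c_1\left(\|\phi_t\|+\|\psi_t\|\right)^2\tag{24}
$$

for some $c_1>0$. The functional $\mathcal F$ is coercive. So orbits are global and, by parabolic smoothing, precompact. Their limit points are steady states.

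Let $(\phi_*,\psi_*)$ be a limit point. The functional $E$ is analytic on $H^1$ and has a Fredholm Hessian. The Łojasiewicz–Simon inequality [18] therefore gives $\theta\in(0,\frac12]$ such that

$$
|E(\phi)-E(\phi_*)|^{1-\theta}\le C\|E'(\phi)\|_{(H^1)^*}
$$

near $\phi_*$. Near the limit point it follows that $(\mathcal F-\mathcal F_*)^{1-\theta}\le C(\|\phi_t\|+\|\psi_t\|)$, where $\mathcal F_*=\lim\mathcal F$. Unless the orbit is eventually stationary, Eq. (24) gives

$$
-\frac d{dt}(\mathcal F-\mathcal F_*)^\theta\ge c_2\left(\|\phi_t\|+\|\psi_t\|\right),\qquad c_2>0 .
$$

The $L^2$ and $H^1$ topologies agree on the closure of the orbit. Hence an orbit that comes close enough to the limit point stays near it, has finite $L^2$ length, and converges.

Now let $S$ be the time-one map, and let $Y_*$ be an unstable steady state. The compact operator $DS(Y_*)$ has spectrum outside the unit circle. Split the space as $\mathcal X_u\oplus\mathcal X_c$ along a spectral gap outside that circle. Use adapted norms, and let $\mathcal C$ be the open cone $\|\xi_c\|<\|\xi_u\|$.

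On a small closed ball $O$ around $Y_*$, the map $S$ keeps differences that lie in $\mathcal C$ inside $\mathcal C$. It also expands their $\mathcal X_u$ components by a fixed factor greater than one. So two orbits that remain in $O$ forever cannot differ by an element of $\mathcal C$.

The interiors of countably many such balls cover all unstable steady states. It thus suffices to show that each closed set

$$
Z=\{Y:\ S^iY\in O\text{ for all }i\ge j\}
$$

is negligible.

For every $Y$, the derivative $DS^j(Y)$ has dense range, by backward uniqueness for the adjoint linear parabolic system [17,19]. The Cameron–Martin space of a nondegenerate Gaussian measure is dense. We can therefore choose $\xi$ in this space with $DS^j(Y)\xi\in\mathcal C$. For $Y'$ in a small ball around $Y$, the vectors $DS^j(Y')\xi$ stay in a convex subset of $\mathcal C$. Within this ball, every line parallel to $\xi$ meets $Z$ at most once.

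This part of $Z$ has empty interior. It also has measure zero, since the conditional measures on these lines are Gaussian [20]. Countably many such balls cover the space, so $Z$ is negligible.

This proves Theorem 2 and the first sentence of Theorem 1(b). Finally, suppose $3\bar\phi^2<\sigma$. If $I$ is long enough, some admissible $k_1$ near $k_c$ satisfies $\omega(k_1,0)+3\bar\phi^2<0$. The constant state is then unstable by Lemma 1, which proves the second sentence. ∎

### D. Sharpness of the square-root law

We prove Theorem 1(c). It is enough to find a rectangle in which $\omega(k_1,0)\ge0$ for all admissible $k_1$, while $\omega(k)<0$ for some admissible $k$.

In such a rectangle, with $\beta=0$, we have $\mathcal F\ge0$ on all stripes, whereas $\min E<0$. A minimizer of $E$ is then not a stripe, and it is stable by Lemma 1. By Eq. (24), no initial condition in the nonempty open set $\{\mathcal F<0\}$ converges to a stripe.

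The symbol $\omega(k_1,0)$ is negative exactly on a band $k_-<|k_1|<k_+$. If $\alpha<1$, both edges tend to the same positive limit as $\sigma\to0$. Choose $\sigma_0\le1/2$ such that $k_+\le2k_-$ whenever $\sigma\le\sigma_0$.

*Case $\alpha<1$ and $\sigma\le\sigma_0$.* Choose $I$ with fundamental wavenumber $k_-$. No multiple of $k_-$ lies in the open band. For $\mathsf t_-=\alpha+k_-^2<1/s$, Eq. (3) gives $1-s\mathsf t_-=\sqrt{\sigma\mathsf t_-}$. Since $s\ge1/4$,

$$
\frac{\partial\omega}{\partial(k_2^2)}(k_-,0)=\delta-\frac{(1-s\mathsf t_-)(1+s\mathsf t_-)}{\mathsf t_-^2}\le\delta-s^{3/2}\sqrt\sigma\le\delta-\frac{\sqrt\sigma}8 .
$$

If $\delta<\sqrt\sigma/8$, then $\omega(k_-,\pi/L)<0$ for all large $L$. The mechanism is the familiar passage from normal to oblique rolls [21].

*Remaining cases.* Choose $I$ so short that its fundamental wavenumber is at least $k_+$. If $r_2<s_c^2$, then $\omega(0,\pi/L)<0$ for a suitable $L$. This condition reads $\delta<s_c^2-s^2$. For $\alpha<1$ and $\sigma>\sigma_0$, we have $s_c^2-s^2\ge\sigma/4\ge\sqrt{\sigma_0\sigma}/4$. For $\alpha=1$, we have $s_c^2-s^2\ge1-s=\sqrt\sigma$.

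A sufficiently small $K'(\alpha)$ covers all cases. ∎

## IV. CONCLUDING REMARKS

The alignment seen in the simulations of Ref. [7] has an exact counterpart in the continuum equation. An anisotropy of order $\sqrt\sigma$ makes every $y$-dependent steady state unstable, whatever its energy and however large the rectangle. This excludes stable spots, zigzags and dislocations, also for asymmetric kinetics $\beta\neq0$. For $\gamma\alpha^2>1$, almost every solution ends in a stripe along the alignment direction. No anisotropy of smaller order guarantees this in all rectangles.

The results have four limitations.

- The constants are not optimized, so the theorems do not certify the particular parameter values used in the simulations.
- The proof uses the no-flux walls, whereas Ref. [7] uses periodic conditions in both directions.
- We prove that the limit is independent of $y$, but not that its profile in $x$ is periodic.
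- The link to the FG model is through the closure in Eq. (4), which we have not derived from the Monte Carlo dynamics on fluctuating lattices.

The optimal value of $K$ and the classification of stable states on a torus remain to be determined.

## REFERENCES

1. A. M. Turing, Phil. Trans. R. Soc. Lond. B **237**, 37 (1952).
2. S. Kondo and R. Asai, Nature **376**, 765 (1995).
3. H. Shoji, Y. Iwasa, A. Mochizuki and S. Kondo, J. Theor. Biol. **214**, 549 (2002).
4. M. Bär, A. Hagberg, E. Meron and U. Thiele, Phys. Rev. E **62**, 366 (2000).
5. D. M. Busiello et al., arXiv:1504.00797; M. F. Staddon, arXiv:2312.00637.
6. T. Kolokolnikov, M. Ward, J. Tzou and J. Wei, "Stabilizing a homoclinic stripe," Phil. Trans. R. Soc. A **376** (2018).
7. H. Koibuchi, F. Kato, G. Diguet and T. Uchimoto, "Origin of anisotropic diffusion in Turing Patterns," arXiv:2208.09977.
8. G. Diguet et al., arXiv:2303.17098; "Turing patterns on polymerized membranes," arXiv:2502.15231; F. Kato et al., arXiv:2604.26309.
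9. S. Daneri, A. Kerschbaum and E. Runa, arXiv:1907.06419; S. Daneri and E. Runa, arXiv:2104.01676.
10. A. Fiorini, arXiv:2604.13736.
11. D. Reggiani, arXiv:2610.08485 and arXiv:2612.39434.
12. R. G. Casten and C. J. Holland, J. Differential Equations **27**, 266 (1978); H. Matano, Publ. RIMS **15**, 401 (1979).
13. K. Kishimoto and H. F. Weinberger, J. Differential Equations **58**, 15 (1985); S. Jimbo and Y. Morita, Nonlinear Anal. **22**, 753 (1994); O. Lopes, J. Differential Equations **124**, 378 (1996).
14. E. Yanagida, J. Differential Equations **179**, 311 (2002).
15. C.-N. Chen, S. Jimbo and Y. Morita, Nonlinearity **28**, 1003 (2015).
16. S. Agmon and L. Nirenberg, Comm. Pure Appl. Math. **20**, 207 (1967).
17. D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981).
18. L. Simon, Ann. of Math. **118**, 525 (1983); R. Chill, J. Funct. Anal. **201**, 572 (2003).
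19. C. Bardos and L. Tartar, Arch. Rational Mech. Anal. **50**, 10 (1973).
20. V. I. Bogachev, *Gaussian Measures* (American Mathematical Society, 1998).
21. W. Pesch and L. Kramer, Z. Phys. B **63**, 121 (1986).
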